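# LONG-TIME STABILITY AND SPEED OF QUASI-SOLITONS OF THE HIGH-ORDER NONLINEAR SCHRÖDINGER EQUATION FOR GRAVITY WAVES ON FINITE-DEPTH FLUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-solitons that Gandzha, Sedletsky, and Dutykh [Ukr. J. Phys. **59**, 1201 (2014)] observed numerically, at two depths, in Sedletsky's high-order nonlinear Schrödinger equation. For every depth above the modulational instability threshold and every sufficiently small amplitude $\varepsilon$, we construct a quasi-soliton profile. We prove that $H^1$ perturbations of size $\delta$ remain of order $\delta$ over a time of order $\varepsilon^{-1}\delta^{-2}$, measured in soliton periods. Here $\delta$ may be exponentially small in $1/\varepsilon$, so the quasi-soliton lives exponentially long. An uncorrected classical soliton survives for a time of order $\varepsilon^{-3}$. We find its speed and mean shape explicitly. The proof combines a nonlocal, almost conserved energy with an estimate for the escape of short waves.

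## 1. Introduction

The nonlinear Schrödinger equation (NLSE)
$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0\tag{1.1}$$
is the leading-order model for the envelope of a weakly nonlinear wavetrain in a focusing medium. Zakharov and Shabat [1] integrated it and described its solitons. Hasimoto and Ono [2] obtained it for gravity waves with carrier wavenumber $k$ on fluid of depth $h$, where focusing requires $kh>1.363\ldots$ The next-order terms were found by Dysthe [3] for deep water and by Sedletsky [4] for finite depth.

Gandzha, Sedletsky, and Dutykh [5] integrated Sedletsky's high-order NLSE (HONLSE) numerically at $kh=2$ and $kh=3$. They saw an NLSE soliton turn into a lower, wider, and faster pulse that persisted throughout the computation. Akylas [6] had described similar quasi-solitons on deep water. Gandzha and Sedletsky [7] later found exact bright solitons below the focusing threshold.

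The same type of equation is used in optics, where Kodama [8] treated its first-order effects by a formal normal form. Wai et al. [9] and Karpman et al. [10] showed, asymptotically and numerically, that the pulses emit exponentially weak resonant radiation. Yang and Pelinovsky [11] analyzed special nonradiating solitons.

Rigorous work has mostly concerned the Cauchy problem [12, 13]. Recently, Belloni and Giuliani [14] proved Sobolev bounds for the periodic equation up to $t\sim\varepsilon^{-1}$, with $\varepsilon$ the size of the high-order terms. Bernier and Faou [15] proved long-time stability of moving pulses in a related problem, the discrete NLSE. We know of no earlier proof of long-time stability for the quasi-solitons of [5].

Weinstein's energy method [16] meets two obstacles here. The first is that the HONLSE is generally not Hamiltonian with respect to the usual bracket, so there is no obvious energy. Fedele and Dutykh [17] removed this obstacle by a gauge transformation for spatial Dysthe equations, which have no third-order dispersion. We use instead a Zakharov–Shabat pair valid at a single value of the spectral parameter. It is the algebraic counterpart of Onodera's generalized Hasimoto transform [18]. We truncate the resulting invariant in wavenumber, in the spirit of the almost conservation laws of [19].

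The second obstacle is that short waves carry negative energy. We control them by Kato's smoothing argument [20], with a weight built from the solution itself, as in the interaction estimates of Planchon and Vega [21].

Our aims are (i) to bound the quasi-soliton lifetime from below at every focusing depth and (ii) to prove and quantify the changes of speed and shape seen in [5]. Section 2 states the results, and Section 3 constructs the energy. Stability is proved in Section 4, and the speed and shape are found in Section 5. Section 6 contains conclusions. The appendices supply the coefficient inequalities and two estimates.

## 2. Problem Formulation

In the frame moving with the group speed, the dimensionless HONLSE of [5] reads
$$u_\tau=-\tfrac i2u_{\xi\xi}+ia_{0,0,0}|u|^2u+a_3u_{\xi\xi\xi}-a_{1,0,0}|u|^2u_\xi-a_{0,0,1}u^2\bar u_\xi .$$
Its real coefficients depend only on $kh$, and $a_{0,0,0}<0$ in the focusing range. For a soliton amplitude $u_0>0$, put
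$$\varepsilon=u_0|a_{0,0,0}|^{1/2},\qquad x=\varepsilon\xi,\qquad t=\varepsilon^2\tau,\qquad u=u_0\bar\psi .$$
With $D=-i\partial_x$, we obtain
$$\psi_t=-i\Omega(D)\psi+F(\psi),\qquad \Omega(p)=\tfrac12p^2+\varepsilon\alpha p^3,\tag{2.1}$$
$$F(\psi)=i|\psi|^2\psi-\varepsilon\beta|\psi|^2\psi_x-\varepsilon\gamma\psi^2\bar\psi_x,$$
where $\alpha=a_3$, $\beta=a_{1,0,0}/|a_{0,0,0}|$, and $\gamma=a_{0,0,1}/|a_{0,0,0}|$. We assume only that
$$\alpha>0,\qquad s\equiv6\alpha+\beta+\gamma\ne0,\qquad |6\alpha+\beta-2\gamma|>2|\gamma|.\tag{2.2}$$
Appendix A shows that (2.2) holds at every focusing depth. Pure third-order dispersion, $\beta=\gamma=0$, is also covered.

The Cauchy problem for (2.1) is locally well posed in $H^n(\mathbb R)$, $n\ge1$, and a solution continues with its initial regularity while its $H^1$ norm is bounded [12, 13]. By continuous dependence, it suffices to prove our a priori estimates for smooth solutions.

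Fix $\kappa\in\mathbb R$ and denote the NLSE soliton profile by
$$R(x)=e^{i\kappa x}\operatorname{sech}x .$$
The initial condition of [5] is $R$ with $\kappa=1$.

**Theorem 1.** *Under (2.2), there are $\varepsilon_0,\delta_0,c_0,C>0$ and, for $0<\varepsilon<\varepsilon_0$, a profile $Q=Q_\varepsilon$ with $\|Q-R\|_{H^1}\le C\varepsilon$ and the following property. If*
$$\|\psi(0)-Q\|_{H^1}\le\delta,\qquad e^{-c_0/\varepsilon}\le\delta\le\delta_0,$$
*then*
$$\inf_{\theta,y}\|\psi(t)-e^{i\theta}Q(\cdot-y)\|_{H^1}\le C\delta\qquad\text{for }|t|\le\frac{c_0}{\varepsilon\delta^2}.\tag{2.3}$$

In particular, the wave starting from $Q$ keeps its shape to accuracy $Ce^{-c_0/\varepsilon}$ for $|t|\le e^{2c_0/\varepsilon}$.

**Theorem 2.** *Assume (2.2), let $\varepsilon$ be small, and let $\psi(0)=R$. There are $c>0$, independent of $\varepsilon$, and $C^1$ functions $\theta(t),y(t)$ such that, uniformly for $|t|\le c\varepsilon^{-3}$, the function $U(x,t)=e^{-i\theta}\psi(x+y,t)$ satisfies $\|U-R\|_{H^1}=O(\varepsilon)$ and*
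$$\dot y=\kappa+\varepsilon\Big(\alpha(1+3\kappa^2)+\frac{\beta+\gamma}3\Big)+O(\varepsilon^2).\tag{2.4}$$
*For each subinterval $I$ of length at least $1/\varepsilon$, we have in $L^2$*
$$\frac1{|I|}\int_I|U|^2dt=b\operatorname{sech}^2(bx)+O(\varepsilon^2),\qquad b=1-\varepsilon\kappa(6\alpha+\beta-\gamma).\tag{2.5}$$

Below, $\|\cdot\|$ is the $L^2$ norm, $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$, and $\langle x\rangle=(1+x^2)^{1/2}$. The constants $c,C$, and those implied by $\lesssim$, depend only on $\alpha,\beta,\gamma,\kappa$. We write $\eta=e^{-c/\varepsilon}$, where $c>0$ may decrease finitely many times.

## 3. Integrals of Motion

### 3.1. Local integrals

The wave action $M=\int|\psi|^2dx$ is conserved because $(|\psi|^2)_t+j_x=0$, with
$$j=J+\varepsilon\alpha\big(3|\psi_x|^2-(|\psi|^2)_{xx}\big)+\tfrac\varepsilon2(\beta+\gamma)|\psi|^4,\qquad J=\operatorname{Im}(\bar\psi\psi_x).\tag{3.1}$$
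Put $P=\int J$, $I_1=\int(|\psi|^2)_xJ$, and $I_2=\int(|\psi|^2)_x|\psi_x|^2$. Integration by parts gives
$$\dot P=-2\varepsilon\gamma I_1,\qquad \frac d{dt}\|\psi_x\|^2=2I_1-\varepsilon(\beta+\gamma)I_2,\qquad \frac d{dt}\int|\psi|^4=2I_1+6\varepsilon\alpha I_2 .$$
We thus recover Laurey's integral [12],
$$L=P+\frac{\varepsilon\gamma}s\int\big(6\alpha|\psi_x|^2+(\beta+\gamma)|\psi|^4\big)dx.\tag{3.2}$$

### 3.2. Nonlocal invariant

Define
$$\lambda=\frac{2\gamma-\beta}{6\alpha},\qquad \mu=\frac{\varepsilon\gamma}{1-\lambda}.$$
By (2.2), we can choose numbers independent of $\varepsilon$ such that
$$\frac1{3\alpha}<\Lambda_0<\Lambda_1<\dots<\Lambda_8<\min\Big\{\frac1{2\alpha},\frac\varepsilon{|\mu|}\Big\},\tag{3.3}$$
where $\varepsilon/|\mu|=\infty$ if $\gamma=0$. The lower bound makes the group speed $\Omega'(p)$ large and positive for $|\varepsilon p|\ge\Lambda_0$. The upper bound will give all longer waves positive energy.

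Let $0\le\chi_n\le1$ be smooth and even, equal to one on $[-\Lambda_n,\Lambda_n]$ and to zero outside $(-\Lambda_{n+1},\Lambda_{n+1})$. Put $\Pi_n=\chi_n(\varepsilon D)$ and $v=\Pi_7\psi$.

For $\gamma\ne0$, set
$$N(\psi)=\langle\varphi,v\rangle,\qquad \varphi=B(v-\lambda\mu^2\bar v\varphi^2),\qquad B=\Pi_7(1-\mu D)^{-1}.\tag{3.4}$$
The operator $B$ is uniformly bounded. For small $\varepsilon$, iteration therefore gives a power series for $\varphi$ that converges on any fixed ball of $H^1$.

For $\gamma=0$, Eq. (2.1) has the form $\psi_t=-i\,\delta H/\delta\bar\psi$, with
$$H(\psi)=\langle\Omega(D)\psi,\psi\rangle-\tfrac12\int|\psi|^4+\tfrac{\varepsilon\beta}2\int|\psi|^2J .$$
In this case, set $N(\psi)=\varepsilon^2H(v)$.

In both cases, expand the derivative of $N$ along (2.1) by degree:
$$\dot N=\sum_{n\ge2}T_{2n}(\psi),\qquad T_{2n}=\int_{p_1+\dots+p_{2n}=0}t_{2n}(p)\prod_{l=1}^{2n}\hat\psi_l(p_l).\tag{3.5}$$
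Here $n$ of the factors $\psi_l$ equal $\psi$, the others equal $\bar\psi$, and $t_{2n}$ is symmetrized within each group. There is no quadratic term, since the linear flow preserves $|\hat\psi|$.

**Lemma 1.** *The symbol $t_{2n}$ vanishes wherever $|\varepsilon\sum_{l\in K}p_l|\le\Lambda_7$ for all index sets $K$ of odd cardinality.*

*Proof.* Every cutoff in $t_{2n}$ is evaluated at such a sum. In the stated region, $t_{2n}$ therefore equals the rational function obtained by replacing $\chi_7$ with one. It suffices to show that this function vanishes near the origin of the hyperplane. So take $\psi$ with spectrum so close to zero that the cutoffs have no effect up to degree $2n$. For $\gamma=0$, conservation of $H$ finishes the proof.

For $\gamma\neq0$, put $p_0=1/\mu$, $\nabla=\partial_x-ip_0$, and
$$W=\varepsilon\alpha\nabla^2\psi+\tfrac i2\Omega''(p_0)\nabla\psi-\Omega'(p_0)\psi-\tfrac\varepsilon3(\beta+\gamma)|\psi|^2\psi,$$
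$$Z=\varepsilon\alpha\operatorname{Im}(\bar\psi\nabla\psi)+\tfrac14\Omega''(p_0)|\psi|^2,\qquad \Theta=4\lambda Z-\Omega(p_0).$$
Then
$$Z_x=\operatorname{Im}(\bar\psi W),\qquad \psi_t=\nabla W+i\Theta\psi.\tag{3.6}$$
The first identity follows by differentiation. The linear part of the second is Taylor's formula for $\Omega$ at $p_0$. Its terms $|\psi|^2\nabla\psi$, $\psi^2\overline{\nabla\psi}$, and $i|\psi|^2\psi$ match those of (2.1) because, respectively,
$$2\lambda\alpha-\tfrac23(\beta+\gamma)=-\beta,\qquad 2\lambda\alpha+\tfrac13(\beta+\gamma)=\gamma,\qquad \lambda\Omega''(p_0)=1-\varepsilon(\beta-\gamma)p_0 .$$

Without cutoffs, (3.4) says that the series $\Gamma=i\mu\varphi$ solves the Riccati equation
$$\nabla\Gamma=\psi+\lambda\bar\psi\Gamma^2 .$$
Differentiating it in time and using (3.6), we find
$$\nabla\Xi=2\lambda\bar\psi\Gamma\,\Xi,\qquad \Xi\equiv\Gamma_t-W-i\Theta\Gamma-\lambda\bar W\Gamma^2 .$$
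Since $\nabla$ is invertible at small wavenumbers, induction on the degree gives $\Xi=0$. Consequently,
$$(\bar\psi\Gamma)_t=(\bar W\Gamma+2iZ)_x .$$
Integration over $x$ yields $T_{2n}(\psi)=0$. ∎

### 3.3. Energy functional

Put
$$E=\frac{s\,(N-M-\mu L)}{6\gamma\mu^2}\quad(\gamma\ne0),\qquad E=\frac N{\varepsilon^2}\quad(\gamma=0),$$
and $\mathcal F=E-\kappa L+\frac12(1+\kappa^2)M$. Since $M$ and $L$ are conserved,
$$|\dot{\mathcal F}|\lesssim\varepsilon^{-2}|\dot N|.\tag{3.7}$$
Separating the quadratic part, write
$$\mathcal F(\psi)=\langle e(D)\psi,\psi\rangle-\tfrac12\int|\psi|^4+\mathcal R(\psi).\tag{3.8}$$
We have $|e(p)|\lesssim\langle p\rangle^2$ everywhere. For $|\varepsilon p|\le\Lambda_7$, substitution gives
$$e(p)=\frac{p^2}2\,\frac{1+2\varepsilon\alpha p}{1-\mu p}-\kappa p-\frac{6\varepsilon\alpha\gamma\kappa}sp^2+\frac{1+\kappa^2}2\ \ge\ c\langle p\rangle^2.\tag{3.9}$$
For large $|p|$, the inequality follows from (3.3). For bounded $p$, it follows from the convergence of $e$ to $e_0(p)=\frac12((p-\kappa)^2+1)$.

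We also use the Banach algebras $\mathcal A_0,\mathcal A_1$ with norms
$$\|g\|_{\mathcal A_r}=\sum_{n=0}^2\int\langle p\rangle^re^{|p|}|\partial_p^n\hat g|\,dp .$$
Multipliers that are bounded together with two derivatives act boundedly on them, so the series (3.4) converges there too. For $g\in\mathcal A_0$, we have $|\hat g|+|\hat g'|\lesssim e^{-|p|}\|g\|_{\mathcal A_0}$.

The remainder has two properties:

* $\mathcal R$ and its first two derivatives are $O(\varepsilon)$ on bounded sets of $H^1$.
* The map $\delta\mathcal R/\delta\bar\psi:\mathcal A_1\to\mathcal A_0$ and its derivative are $O(\varepsilon)$ on bounded sets.

Indeed, the symbols of $B-1$ and $\Pi_7-1$ are $O(\varepsilon\langle p\rangle)$, together with two derivatives. Replacing $B$ and $\Pi_7$ by one in the quartic part of $E$ thus costs $O(\varepsilon)$ in both senses. For $\gamma\ne0$, the resulting coefficient of $\int|\psi|^4$ is
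$$-\frac{\lambda s+(1-\lambda)(\beta+\gamma)}{6\gamma}=-\frac12 .$$
For $\gamma=0$, the same value is read off from $H$. The other quartic terms carry an explicit factor $\varepsilon$, and the terms of higher degree sum to $O(\varepsilon^2)$.

## 4. Quasi-Solitons and Their Stability

### 4.1. Profile

Let $\mathcal Vz=2|R|^2z+R^2\bar z$ and $\mathcal H=e_0(D)-\mathcal V$. We use the following classical facts [16]. The kernel of $\mathcal H$ is the real span of $iR$ and $R_x$, and $\langle\mathcal Hz,z\rangle\ge c\|z\|_{H^1}^2$ for $z\perp R,iR,R_x$. The pairing of $(iR,R_x)$ with $(iR,xR)$ is nondegenerate, so these facts imply
$$\langle\mathcal Hz,z\rangle+C\langle z,R\rangle^2\ge c\|z\|_{H^1}^2\qquad\text{for }z\perp iR,\ xR.\tag{4.1}$$

We define $Q$ by the equation
$$Q=\Pi_0\,e(D)^{-1}G(Q),\qquad G(\psi)=|\psi|^2\psi-\delta\mathcal R/\delta\bar\psi,\tag{4.2}$$
in the subspace of $\mathcal A_1$ consisting of functions with real Fourier transform. This subspace is preserved because all symbols are real. It contains $R$, since $\hat R(p)=\pi\operatorname{sech}(\pi(p-\kappa)/2)$.

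By (3.9), the symbol $\chi_0(\varepsilon p)/e-1/e_0$ and its first two derivatives are $O(\varepsilon/\langle p\rangle)$. Hence (4.2) is an $O(\varepsilon)$ perturbation, in $C^1$, of the equation $R=e_0(D)^{-1}|R|^2R$.

The linearization of the latter equation is $1-e_0(D)^{-1}\mathcal V$. The operator $e_0(D)^{-1}\mathcal V$ is compact on $\mathcal A_1$, because it gains both decay and differentiability in $p$. The linearization is injective on our subspace, since $iR$ and $R_x$ have imaginary Fourier transforms. It is therefore invertible, and the contraction principle gives a solution with $\|Q-R\|_{\mathcal A_1}\lesssim\varepsilon$.

This solution satisfies
$$\operatorname{supp}\hat Q\subset\{|\varepsilon p|\le\Lambda_1\},\qquad |Q|+|Q_x|\lesssim\langle x\rangle^{-2},\qquad \Big\|\frac{\delta\mathcal F}{\delta\bar\psi}(Q)\Big\|=\|(1-\Pi_0)G(Q)\|\lesssim\eta.\tag{4.3}$$

### 4.2. Short waves and energy drift

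Suppose that, at a given time, $\psi$ is close to the orbit of $Q$. By the implicit function theorem,
$$\psi=e^{i\theta}(Q+z)(\cdot-y),\qquad z\perp iR,\ xR,\qquad d\equiv\|z\|_{H^1},\tag{4.4}$$
and $d$ is comparable to the distance in (2.3). The estimates below are invariant under translations and phase rotations, so we prove them with $\theta=y=0$ at that time.

Take a smooth function $\vartheta$ with $0\le\vartheta'\le1$, $\vartheta=0$ on $[0,\infty)$, and $\vartheta'=1$ on $(-\infty,-1]$. Define
$$\tilde m(p)=\exp\vartheta\big(\langle p\rangle-\Lambda_3/\varepsilon\big),\qquad m(p)=(1-\chi_1(\varepsilon p))\,\tilde m(p).$$
Then $m=0$ for $|\varepsilon p|\le\Lambda_1$, $m=1$ for $|\varepsilon p|\ge\Lambda_3$, and $|m-\tilde m|\lesssim\eta$. Introduce
$$f=m(D)\psi=m(D)z,\qquad w^2=\langle\cdot\rangle^{-2}*|\psi|^2,\qquad a=1+\int_x^\infty w^2dx',\qquad A=\|wf_x\| .$$
Thus $A$ measures the short waves that overlap with the wave field. Note that $1\le a\le1+\pi M$.

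**Lemma 2.** *For sufficiently small $\varepsilon$ and $d$,*
$$\frac d{dt}\int a|f_x|^2dx+\frac c\varepsilon A^2\le C(\varepsilon d^4+\eta).\tag{4.5}$$

**Lemma 3.** *Under the same conditions,*
$$|\dot{\mathcal F}|\lesssim A^2+Ad^2+\varepsilon d^4+\eta.\tag{4.6}$$

These lemmas are proved in Appendices B and C.

### 4.3. Proof of Theorem 1

Put
$$\mathcal G=\mathcal F(\psi)-\mathcal F(Q)+C_1\int a|f_x|^2dx .$$
Since $Ad^2\le A^2/\varepsilon+\varepsilon d^4$, Lemmas 2 and 3 give, for a large fixed $C_1$,
$$\dot{\mathcal G}\le C(\varepsilon d^4+\eta).\tag{4.7}$$

Take $C_1$ so large that also $\tilde e\equiv e+C_1p^2m^2\ge c\langle p\rangle^2$ for all $p$. This is possible by (3.9). We claim that, for small $\varepsilon$, (4.1) holds with $\tilde e(D)-\mathcal V$ in place of $\mathcal H$ and a smaller $c$.

If not, there are $\varepsilon_n\to0$ and $z_n\perp iR,xR$, with $\|z_n\|_{H^1}=1$, along which the modified left-hand side has nonpositive upper limit. Pass to a weak limit $z_\infty$. The terms with $\mathcal V$ and $\langle z,R\rangle$ are weakly continuous, while $\tilde e\ge0$ and $\tilde e\to e_0$ locally uniformly. Lower semicontinuity and (4.1) then give $z_\infty=0$. Those two terms therefore tend to zero, which contradicts $\tilde e\ge c\langle p\rangle^2$.

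Next, (3.8) and (4.3) give
$$\mathcal F(Q+z)-\mathcal F(Q)=\langle(e(D)-\mathcal V)z,z\rangle+O\big((\varepsilon+d)d^2+\eta\big).$$
Conservation of $M$ gives $|\langle z,R\rangle|\lesssim\delta+(\varepsilon+d)d$. Together with the claim and $a\ge1$, these relations yield
$$c\,d^2\le\mathcal G+C(\delta^2+\eta),\qquad \mathcal G(0)\le C(\delta^2+\eta).\tag{4.8}$$

Choose $c_0$ so small that $\eta\le\varepsilon\delta^4$ whenever $\delta\ge e^{-c_0/\varepsilon}$ and $\varepsilon$ is small. Suppose that the distance in (2.3) is at most $C_*\delta$ on $[0,t]$, where $t\le c_0/(\varepsilon\delta^2)$, $C_*\ge1$, and $C_*\delta_0$ is small. Then (4.7) and (4.8) imply
$$d(t)^2\le C\delta^2(1+c_0C_*^4),$$
with $C$ independent of $C_*$. Fix $C_*^2>8C$, and then decrease $c_0$ so that $c_0C_*^4\le1$. The assumed bound improves by a factor of two, and continuity proves (2.3) for $t\ge0$.

Negative times follow from the symmetry $\psi(x,t)\mapsto\bar\psi(-x,-t)$, which preserves both (2.1) and $Q$. ∎

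## 5. Speed and Shape

We now prove Theorem 2. Theorem 1 with $\delta=C\varepsilon$ gives $U=R+\zeta$, with $\|\zeta\|_{H^1}\lesssim\varepsilon$, for $|t|\le c\varepsilon^{-3}$. Choose $\theta,y$ continuously so that $\zeta\perp iR,xR$. They are $C^1$ because $\psi\in C^1_tH^{-2}_x$.

The functional $L-P$ is $\varepsilon$ times a locally Lipschitz functional on $H^1$. Conservation of $M$ and $L$ therefore gives
$$P(U)=P(R)+O(\varepsilon^2),\qquad \langle\zeta,R\rangle=O(\varepsilon^2),\qquad \langle\zeta,DR\rangle=O(\varepsilon^2).\tag{5.1}$$

Write $\dot y=\kappa+y_1$ and $\dot\theta=\frac12(1+\kappa^2)+\theta_1$. In $H^{-2}$, Eq. (2.1) becomes
$$\zeta_t=-i\mathcal H\zeta+y_1R_x-i\theta_1R+\varepsilon X+O\big(\varepsilon^2+\varepsilon|y_1|+\varepsilon|\theta_1|\big),\tag{5.2}$$
where $X=\alpha R_{xxx}-\beta|R|^2R_x-\gamma R^2\bar R_x$. Pairing with $iR$ and $xR$ shows first that $y_1,\theta_1=O(\varepsilon)$.

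Since $\mathcal H(ixR)=(D-\kappa)R$, relations (5.1) give $\langle-i\mathcal H\zeta,xR\rangle=O(\varepsilon^2)$. Also, $\langle R_x,xR\rangle=-1$, and (3.1) gives
$$\langle X,xR\rangle=\frac12\int\Big(3\alpha|R_x|^2+\frac{\beta+\gamma}2|R|^4\Big)dx=\alpha(1+3\kappa^2)+\frac{\beta+\gamma}3 .$$
Pairing (5.2) with $xR$ now proves (2.4).

For the shape, put $S=\operatorname{sech}x$ and $\rho=\varepsilon\kappa(6\alpha+\beta-\gamma)$. Let $\zeta_1$ be the average of $\operatorname{Re}(e^{-i\kappa x}\zeta)$ over $I$. Multiply (5.2) by $e^{-i\kappa x}$, take the imaginary part, and average. The time derivative contributes $O(\varepsilon/|I|)=O(\varepsilon^2)$, so
$$L_+\zeta_1=\rho_1S-\rho S^3+O_{H^{-2}}(\varepsilon^2),\qquad L_+=-\tfrac12\partial_x^2+\tfrac12-3S^2,$$
for some constant $\rho_1$.

The operator $L_+:L^2\to H^{-2}$ is Fredholm, with kernel spanned by $S'$. Moreover, $L_+S=-2S^3$ and $L_+(S+xS')=-S$. Hence
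$$\zeta_1=\tfrac\rho2S-\rho_1(S+xS')+\rho_2S'+O_{L^2}(\varepsilon^2).$$
The conditions $\langle\zeta_1,xS\rangle=0$ and $\langle\zeta_1,S\rangle=O(\varepsilon^2)$ give $\rho_2=O(\varepsilon^2)$ and $\rho_1=\rho+O(\varepsilon^2)$. The mean intensity is thus $S^2-\rho(S^2+2xSS')+O(\varepsilon^2)$, which is (2.5). ∎

For the initial condition of [5], the speed in the variables $\xi,\tau$ is therefore
$$V=u_0|a_{0,0,0}|^{1/2}+u_0^2\Big(4a_3|a_{0,0,0}|+\frac{a_{1,0,0}+a_{0,0,1}}3\Big)+O(u_0^3),\qquad |\tau|\le cu_0^{-5}.\tag{5.3}$$
The first term is the NLSE soliton speed. By Appendix A, the second term is positive and $b<1$ at every focusing depth. The pulse is thus faster than the NLSE soliton, and its mean profile is lower and wider to first order.

By (5.1), the mean wavenumber $P/M$ changes only by $O(\varepsilon^2)$. The first-order gain in speed therefore does not come from a shift of the mean wavenumber.

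## 6. Conclusions

Small-amplitude quasi-solitons of the finite-depth HONLSE exist at every focusing depth and live exponentially long. They withstand arbitrary small $H^1$ perturbations over the time given in (2.3). An NLSE soliton remains coherent up to $\tau\sim u_0^{-5}$, with the speed (5.3) and the mean profile (2.5).

These statements concern the envelope equation and are asymptotic at fixed $kh$. We have not evaluated $\varepsilon_0$, and we do not claim that the time in (2.3) is optimal. The radiation found formally in [9, 10] indicates that the exponential lifetime cannot in general be replaced by an infinite one.

## Appendix A. Inequalities for the Water-Wave Coefficients

Put $\sigma=\tanh kh$, $X=\sigma^2$, $Y=kh/\sigma$, and $r=(1-X)Y=2kh/\sinh 2kh$. For $kh\ge1.36$, monotonicity gives
$$0.76\le X<1,\qquad Y\ge1.55,\qquad 0<r\le0.36 .$$
We substitute these variables into the coefficients of [5, Sec. 4], with $\Delta=0$ as there. The quantities $\upsilon<0$ and $\nu\ne0$ are those of [5].

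First,
$$a_3=\frac X{12|\upsilon|}\Big[rY\big((15X^2-2X+3)Y-9X-3\big)+3(1-r)\Big]>0 .$$

Second,
$$32\nu^2(a_{1,0,0}+a_{0,0,1})=r^5(27X^2+10X-45)+Yr^3(243-X-127X^2-51X^3)+2Y^2(g_1-rg_2)-Yg_3+g_4,$$
where
$$g_1=-81X^4+460X^3-46X^2-164X+279,\qquad g_2=21X^4-244X^3+206X^2-180X+261,$$
$$g_3=-129X^3+675X^2+245X+297,\qquad g_4=-33X^2+186X+63 .$$
The first two terms sum to at least $r^3(64Y-45r^2)>0$. On $[0.76,1]$, we have $g_2>0$, and the polynomials $g_0=g_1-0.36g_2$, $3.1g_0-g_3$, and $g_4$ increase. Their values at $0.76$ exceed $250$, $-40$, and $185$, respectively. The remaining terms thus sum to at least
$$Y\big(500(Y-1.55)-40\big)+185>0 .$$

Third,
$$32\nu^2(a_{1,0,0}-4a_{0,0,1})=-r^5(15X^3+8X^2-65X+90)+Yr^3(55X^4-291X^3+203X^2+39X+378)+2Y^2(h_1-rh_2)-Yh_3+h_4,$$
where
$$h_1=-15X^5+234X^4-1110X^3+1044X^2-259X+234,$$
$$h_2=35X^5-374X^4+1166X^3-564X^2-185X+306,$$
$$h_3=5X^4-29X^3-115X^2+105X+162,\qquad h_4=5X^3-68X^2+221X+18 .$$
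The first two terms sum to at least $r^3(87Y-113r^2)>0$. On $[0.76,1]$, $h_1$ decreases, $h_2$ is positive and increases, $h_3\le165$, and $h_4\ge148$.

If $kh\le2$, then $X\le0.93$ and $h_1-rh_2\ge167.8-0.36\cdot329>49$. If $kh\ge2$, then $r\le0.15$ and $h_1-rh_2\ge128-0.15\cdot384>49$. In both cases, the remaining terms sum to more than $98Y^2-165Y+148>0$.

Thus $\alpha>0$, $\beta+\gamma>0$, and $\beta>4\gamma$. The last two inequalities imply $\beta>0$, $\beta>\gamma$, and $\beta-2\gamma>2|\gamma|$. This proves (2.2) and the signs used after (5.3).

## Appendix B. Escape of Short Waves

### B.1. Weighted estimates

The definition of $w$ gives
$$w(x)\le(1+|x-x'|)\,w(x'),\qquad |(w^2)_{xx}|\lesssim w^2,\qquad \langle x\rangle^{-1}\lesssim w\lesssim1 .$$
Consequently,
$$|Q|+|Q_x|\lesssim w^2,\qquad |z|^2\lesssim dw.\tag{B.1}$$
For the second bound, apply $\|z\|_\infty^2\lesssim\|z\|_{L^2}\|z\|_{H^1}$ on $[x-1,x+1]$. On that interval, the $L^2$ norms of both $\psi$ and $Q$ are $O(w(x))$.

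For a multiplier $n(D)$ with convolution kernel $\check n$, the kernel of $w^{\pm1}n(D)w^{\mp1}-n(D)$ is bounded by $|x-x'||\check n(x-x')|$. Schur's test and Plancherel's theorem give
$$\|w^{\pm1}n(D)g\|\le\big(\|n\|_\infty+C\|n'\|^{1/2}\|n''\|^{1/2}\big)\|w^{\pm1}g\|.\tag{B.2}$$
Hence $m(D)$ and all the $\Pi_n$ are uniformly bounded in these weighted spaces. Taking $n(p)=(1-\chi_0(\varepsilon p))/(ip)$ gives
$$\|w^{\pm1}g\|\le\varepsilon(\Lambda_0^{-1}+C\varepsilon)\|w^{\pm1}g_x\|\qquad\text{if }\operatorname{supp}\hat g\subset\{|\varepsilon p|\ge\Lambda_1\}.\tag{B.3}$$

### B.2. Source term

We show that
$$\|w^{-1}m(D)F(Q+z)\|\lesssim\varepsilon A+\varepsilon d^2+\eta.\tag{B.4}$$
The term $F(Q)$ is bounded in $\mathcal A_0$, so it contributes $O(\eta)$.

The terms linear in $z$ have the form $Vg$, with $V$ bounded in $\mathcal A_0$ and $g\in\{z,\bar z,\varepsilon z_x,\varepsilon\bar z_x\}$. Consider the Fourier kernel $\tilde m(p)\hat V(p-p')/\tilde m(p')$. Since $|(\log\tilde m)'|\le1$, this kernel and its derivatives $\partial_p$, $\partial_{p'}$, and $\partial_p\partial_{p'}$ are bounded by
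$$Ce^{|p-p'|}\sum_{n\le2}|\hat V^{(n)}(p-p')| .$$
By Schur's test, $\langle x\rangle\tilde m(D)V\tilde m(D)^{-1}\langle x\rangle$ is uniformly bounded on $L^2$. Therefore,
$$\|w^{-1}m(D)(Vg)\|\lesssim\|\langle x\rangle^{-1}\tilde m(D)g\|\lesssim\|w\,m(D)g\|+\eta\lesssim\varepsilon A+\eta .$$

The remaining terms contain at least two factors $z$ or $\bar z$. By (B.1), any such product of three or more factors, one of which is differentiated, obeys
$$\|w^{-1}\times\text{product}\|\lesssim d^2.\tag{B.5}$$
Indeed, the product is bounded pointwise by $Cdw(|z|+|z_x|)$. The derivative terms of $F$ already carry a factor $\varepsilon$. For the others, (B.3) supplies both this factor and the derivative. This proves (B.4).

### B.3. Proof of Lemma 2

Put $g=f_x$ and $A_1=\|wg_x\|$. Then $A\le\varepsilon(\Lambda_0^{-1}+C\varepsilon)A_1$ by (B.3). The linear part of (3.1) and the relation $a_x=-w^2$ give
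$$\frac d{dt}\int a|g|^2=-\int w^2\Big[\operatorname{Im}(\bar gg_x)+\varepsilon\alpha\big(3|g_x|^2-(|g|^2)_{xx}\big)\Big]+\int a_t|g|^2-2\langle(ag)_x,m(D)F\rangle .$$

Since $3\alpha>\Lambda_0^{-1}$, the first term is at most
$$-3\varepsilon\alpha A_1^2+AA_1+C\varepsilon A^2\le-c\varepsilon A_1^2 .$$

For the second term, we use $a_t=\langle\cdot\rangle^{-2}*j$ and $\langle\cdot\rangle^{-2}*|\psi_x|^2\lesssim w^2+d^2$. They give $|a_t|\lesssim w^2+wd+\varepsilon d^2$. As $\|g\|\le d$, this term is bounded by
$$C(A^2+Ad^2+\varepsilon d^4)\lesssim\varepsilon^2A_1^2+\varepsilon A_1d^2+\varepsilon d^4 .$$

By (B.4), the third term is at most $CA_1(\varepsilon^2A_1+\varepsilon d^2+\eta)$. Young's inequality and $\varepsilon A_1^2\gtrsim A^2/\varepsilon$ now give (4.5). ∎

## Appendix C. Drift of the Energy

Iterating (3.4) represents the part of $N$ of degree $2n$ as a sum of at most $C^n$ terms. Each has a coefficient of size at most $C^n\varepsilon^{2n-2}$ and is composed of products, conjugations, and the operators $B$ and $\Pi_7$. These operators, as well as $\varepsilon^2\Omega(D)\Pi_7$, have kernels $\varepsilon^{-1}K(x/\varepsilon)$ with fixed Schwartz functions $K$. For $\gamma=0$, the same description holds after including $\varepsilon D\Pi_7$.

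Now differentiate in time, using $v_t=\Pi_7(-i\Omega(D)\psi+F)$. It follows that $T_{2n}$ is a sum of expressions
$$\int d\mathfrak m(x_1,\dots,x_{2n})\int\prod_{l=1}^{2n}\psi_l(x-x_l)\,dx,\tag{C.1}$$
in which at most one factor carries the operator $\varepsilon\partial_x$. The measures satisfy
$$\sum\int(1+\max_l|x_l|)^4\,d|\mathfrak m|\le C^n\varepsilon^{2n-4}.$$
This moment absorbs all translations of the weight $w$ below. We omit the common factor $C^n\varepsilon^{2n-4}$ from the following bounds.

Split $z=z_L+z_H$, with $z_L=\Pi_5z$. Both parts have $H^1$ norm $O(d)$ and satisfy the bound (B.1) for $z$. Since $z_H=(1-\Pi_5)f$, estimates (B.2) and (B.3) give
$$\|w\,\partial_x^{\,r}z_H\|\lesssim\varepsilon^{1-r}A,\qquad r=-1,0,1.\tag{C.2}$$
The same bounds hold for $(1-\Pi_3)z_L$. Insert $\psi=Q+z_L+z_H$ into (C.1), and call $z_L$, $z_H$, and their conjugates perturbation factors. There are three cases.

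**1. A factor $z_H$ and at least two further perturbation factors.** If a factor other than the selected $z_H$ carries $\varepsilon\partial_x$, use (C.2) with $r=0$ and (B.5). If the selected factor carries it, integrate by parts first. If no factor carries it, write $z_H=\partial_x\partial_x^{-1}z_H$, integrate by parts, and use $r=-1$. In each case, the bound is $\varepsilon^2Ad^2$.

**2. A factor $z_H$ and at most one further perturbation factor $z'$.** Split $z'=\Pi_3z'+(1-\Pi_3)z'$. If $z'$ is absent or is replaced by $\Pi_3z'$, the wavenumbers of the $Q$ factors must sum to at least $(\Lambda_5-\Lambda_4)/\varepsilon$ in modulus. The exponential decay of $\hat Q$ then gives the bound $\eta$.

In the remaining term, both perturbation factors obey (C.2), and one $Q$ factor supplies the weight $w^2$. The bound is $\varepsilon^2A^2$.

**3. No factor $z_H$.** These terms sum to $T_{2n}(Q+z_L)$, for which we use the symmetrized form (3.5). All wavenumbers satisfy $|\varepsilon p_l|\le\Lambda_6$, so $|t_{2n}|$ is bounded by the omitted factor. For $n=2$, every odd partial sum equals some $\pm p_l$. The contribution then vanishes by Lemma 1.

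Let $n\ge3$, and suppose first that there are at most three factors $z_L$. Any index set, or its complement, contains at most one of them. By Lemma 1, the symbol then vanishes unless the moduli of the $Q$ wavenumbers sum to at least $(\Lambda_7-\Lambda_6)/\varepsilon$. This gives the bound $\eta$.

Suppose instead that there are at least four factors $z_L$. By Lemma 1, $1\le\varepsilon\Lambda_7^{-1}\sum_l|p_l|$ on the support of $t_{2n}$. Insert this factor and apply Young's convolution inequality, using
$$\|\hat z_L\|_{L^1}+\|\langle p\rangle\hat z_L\|\lesssim d .$$
The bound is $\varepsilon d^4$.

Restoring the factor $C^n\varepsilon^{2n-4}$ and summing over $n$, we obtain
$$|\dot N|\lesssim\varepsilon^2A^2+\varepsilon^2Ad^2+\varepsilon^3d^4+\eta .$$
Together with (3.7), this proves Lemma 3. ∎
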